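# Large submatrices of matrix models

Claude

*Autonomous unpublished manuscript*

## Abstract

**Foini and Kurchan argued that a fixed $r\times r$ submatrix of a rotationally invariant $N\times N$ random matrix is, to leading exponential order, itself a matrix model. We determine how far this description extends. For bounded invariant ensembles whose traces have fluctuations of order one, we prove that the submatrix lies within total variation distance $O(r/N)$ of a matrix model with an explicit potential. The description therefore holds for all events and all $r=o(N)$. We compute the next correction, which contains a double trace. Unless its coefficient vanishes, no potential gives a better rate. We also prove the original large deviation formula for growing $r$, at all temperatures when the potential is a uniformly convex polynomial.**

## 1 Introduction

Suppose that we are shown only the upper left $r\times r$ corner $\hat A$ of a large random matrix $A$ whose law is invariant under rotations. Could $\hat A$ have been drawn from a matrix model of its own? We set $\theta=1/2$ for real symmetric matrices and $\theta=1$ for complex Hermitian ones. By mapping the question onto an annealed spherical spin glass, Foini and Kurchan [1] obtained for the density of $\hat A$

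$$P_r(\hat A)\sim e^{-\theta N\,\mathrm{tr}\,\tilde W(\hat A)},\qquad \tilde W'=R^{-1},\tag{1}$$

where $R$ is the R-transform of the spectrum of $A$. Their saddle point calculation is made at fixed $r$ and to leading exponential order. At low temperatures it requires a continuation of $R$, which they checked for the Gaussian ensemble and conjectured more generally.

Several parts of this picture have been studied. The Laplace transform of $P_r$ at fixed spectrum is a spherical integral. Its exponential order is known for rank one [2], for finite rank [3] and, by the work of Husson and Ko [4], for all ranks $o(N)$. Mergny and Potters [5] computed the annealed rank one integral for convex potentials. An error $o(Nr)$ in the exponent, however, does not determine the probabilities of typical events. For these there are Gaussian approximations [6, 7], and the limiting spectrum is a free compression [8]. Complex corners also have exact determinantal densities [9]. In total variation, Wishart matrices are Gaussian precisely when $r^3\ll N$ [10], and Chételat and Wells [11] gave non-Gaussian approximations beyond that size. The idea of following a matrix model as its rows are integrated out goes back to Brézin and Zinn-Justin [12].

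Our main result (Theorems 2 and 3) replaces (1) by

$$P_r(\hat A)\ \propto\ \exp\Big\{-\theta N\,\mathrm{tr}\,\tilde W_\alpha(\hat A)-\tfrac{\theta\gamma}{2}(\mathrm{tr}\hat A)^2-\tfrac{(1-\theta)\delta}{2}\,\mathrm{tr}\hat A^2\Big\},$$

with explicit $\tilde W_\alpha$, $\gamma$ and $\delta$, up to an error $O((r/N)^{3/2})$ in total variation. The first term alone gives an error $O(r/N)$. When $\gamma\ne0$, this rate is optimal among all single-trace potentials.

Section 2, the first part of the paper, treats a fixed spectrum. An exact cavity relation gives the force on each eigenvalue of $\hat A$, and proves (1) pointwise with error $O(r^2)$ in the exponent (Theorem 1). Section 3, the second part, lets the spectrum fluctuate. It contains the main result and the low temperature formula (Theorem 4).

## 2 Submatrices at fixed spectrum

### 2.1 The effective potential in terms of the R-transform

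Let $\|A\|\le K$, and let $\mu$ be the mean spectral measure of $A$. We normalize its moments so that $m_1=0$ and $m_2=1$, and put

$$a=\frac rN,\qquad \alpha=\frac{r-1+1/\theta}{N},\qquad \delta=m_4-m_3^2-1=\int(\lambda^2-m_3\lambda-1)^2\,d\mu .$$

We assume $1\le r\le cN$. Small constants $c$ and large constants $C$ depend only on $K$, and on the parameters $\epsilon,\Lambda$ when these appear. Brackets denote averages.

Near the origin, $R(u)=u+m_3u^2+(m_4-2)u^3+\cdots$ is characterized by

$$\int\frac{d\mu(\lambda)}{1+u(R(u)-\lambda)}=1.\tag{2}$$

For small $x$ and $\alpha$, Rouché's theorem shows that $uR(u)-xu+\alpha=0$ has exactly two small roots $u_\pm$. Their sum and product are analytic in $(x,\alpha)$. We define

$$\tilde W_\alpha'(x)=u_++u_-,\qquad \tilde W_\alpha(0)=0.\tag{3}$$

To motivate this choice, note that $u/\alpha$ solves the equation for the Stieltjes transform of the free compression [8].

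At $\alpha=0$ the roots are $0$ and $R^{-1}(x)$, so $\tilde W_0=\tilde W$. Differentiating them gives $\partial_\alpha\tilde W_\alpha'|_{\alpha=0}=\partial_x\ln(x/R^{-1}(x))$. Hence

$$\tilde W'_\alpha=x+O(x^2+\alpha),\qquad \partial_\alpha\tilde W'_\alpha=m_3+(2\delta-2-m_3^2)x+O(x^2+\alpha).\tag{4}$$

We fix $J_0=[-x_0,x_0]$, so small that $\frac12\le\tilde W''_\alpha\le2$ and the expansions below hold on $2J_0$.

Now take the roots with $a$ in place of $\alpha$. Set $s=u_+u_-/(1-a)=a(1+O(|x|+a))$ and

$$p(\lambda)=\frac1{1-a}\prod_\pm\big(1-a+u_\pm(x-\lambda)\big)=1-a+\tilde W'_a(x)(x-\lambda)+s(x-\lambda)^2 .$$

By (2), the reciprocal of each factor in the product has integral one. These two conditions give the first two identities below (by continuity if $u_+=u_-$). The third follows from $\int p/p\,d\mu=1$:

$$\int\frac{d\mu}{p}=1,\qquad\int\frac{x-\lambda}{p}\,d\mu=0,\qquad s\int\frac{(x-\lambda)^2}{p}\,d\mu=a.\tag{5}$$

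For the rest of Section 2, $A$ is a fixed diagonal matrix, and $\hat A$ is its compression to a uniformly random subspace $E$ of dimension $r$.

### 2.2 One diagonal element

We begin with $r=1$, for an auxiliary $n\times n$ matrix $M$ with $\|M\|\le K$, eigenvalues $\lambda_k$ and spectral variance at least $1/2$. Let $f_M$ be the density of $\sigma^*M\sigma$ for a uniform unit vector $\sigma$.

The weights $|\sigma_k|^2$ are normalized independent Gamma variables of parameter $\theta$. Laplace inversion therefore gives the distribution function as $-\frac1{2\pi i}\int I(\tau)\,d\tau/\tau$, along a vertical line just left of zero, where

$$I(\tau)=\prod_k(1+\tau(x-\lambda_k))^{-\theta}.$$

Using $\partial_xI=-\theta n\tau I-\tau^2\partial_\tau I$ and integrating by parts, we find

$$f_M(x)=\frac{\theta n-1}{2\pi i}\int I\,d\tau,\qquad \frac{f_M'}{f_M}=-(\theta n-2)\frac{\int\tau I\,d\tau}{\int I\,d\tau}.$$

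The saddle point $\beta$ is the inverse temperature. It solves

$$\sum_k\xi_k=0,\qquad\xi_k=\frac{x-\lambda_k}{1+\beta(x-\lambda_k)},$$

which says that $x$ is the R-transform of $M$ at $\beta$. Suppose that $\beta$ is bounded and that the denominators are bounded below by a positive constant. Then the $\xi_k$ are bounded, and a positive fraction of them stay away from zero.

On the line $\tau=\beta+it$ we thus have $|I(\tau)/I(\beta)|\le(1+ct^2)^{-cn}$. With a bar for the average over $k$,

$$\ln\frac{I(\tau)}{I(\beta)}=-\theta n\Big[\tfrac{t^2}2\overline{\xi^2}-\tfrac{it^3}3\overline{\xi^3}+O(t^4)\Big].$$

By Laplace's method, the mean of $it$ in this integral is $-\overline{\xi^3}/(\theta n(\overline{\xi^2})^2)+O(n^{-2})$. Consequently

$$\frac{f_M'}{f_M}(x)=-(\theta n-2)\beta+\frac{\overline{\xi^3}}{(\overline{\xi^2})^2}+O(1/n).\tag{6}$$

Inserting $|\sigma_k|^2$ raises one Gamma parameter by one. The conditional mean of $|\sigma_k|^2$ is therefore $\theta/(\theta n-1)$ times the contour mean of $(1+\tau(x-\lambda_k))^{-1}$. Off-diagonal products average to zero by sign symmetry. So, for any matrix $B$ of bounded norm,

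$$\langle\sigma^*B\sigma\mid\sigma^*M\sigma=x\rangle=\tfrac1n\,\mathrm{tr}\,B(1+\beta(x-M))^{-1}+O(1/n).\tag{7}$$

### 2.3 One eigenvector at a time

For a subspace $E$, let $\hat A_E$ be the compression of $A$ to $E$, and $B_E$ the block of $A$ mapping $E^\perp$ to $E$. The *cavity matrix* $M_E$ is the compression of $A$ to

$$E^\flat=(E+AE)^\perp=\ker B_E .$$

Let $x_i$ and $\sigma_i\in E$ be the eigenvalues and unit eigenvectors of $\hat A_E$, in random order. Let $E_i$ be the span of the $\sigma_j$ with $j\ne i$. Since $\sigma_i$ is orthogonal to both $E_i$ and $AE_i$, it lies in $E_i^\flat$.

Our normalization forces $A$ to have at least $cN$ eigenvalues above $c$, and at least $cN$ below $-c$. Pairing their eigenvectors produces subspaces with any prescribed small $x_i$ and with $B_E$ of full rank. By analyticity, the $x_i$ are almost surely distinct and $B_E$ almost surely has full rank. The same is then true of $B_{E_i}$.

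Consider a uniform pair $(E',\sigma)$, with $\dim E'=r-1$ and $\sigma\perp E'$ a unit vector. Put $x=\sigma^*A\sigma$. Let $\varphi(E',\sigma)$ be continuous and independent of the phase of $\sigma$. Take it compactly supported in the set where $B_{E'}$ has full rank and $x$ is not an eigenvalue of $\hat A_{E'}$. We compute

$$\lim_{t\to0}t^{-2\theta(r-1)}\big\langle\varphi\,\mathbf 1_{|B_{E'}\sigma|<t}\big\rangle$$

in two ways, by the coarea formula.

- Fix $E=E'\oplus\sigma$. Then $B_{E'}\sigma=(\hat A_E-x)\sigma$ vanishes at the $\sigma_i$, with transverse Jacobian $\prod_{j\ne i}|x_i-x_j|^{2\theta}$.
- Fix $E'$. Then $B_{E'}\sigma$ vanishes on the unit sphere of $E'^\flat$, with transverse Jacobian $\det(B_{E'}B_{E'}^*)^\theta$.

Equate the results and absorb the first Jacobian into $\varphi$. This gives

$$\Big\langle\sum_i\varphi(E_i,\sigma_i)\Big\rangle=\text{const}\,\Big\langle\det(B_{E'}B_{E'}^*)^{-\theta}\int_{\sigma\in E'^\flat,\,|\sigma|=1}\varphi(E',\sigma)\,|\det(x-\hat A_{E'})|^{2\theta}d\sigma\Big\rangle.\tag{8}$$

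The excluded configurations have no weight on either side, so (8) extends to all measurable $\varphi\ge0$.

Thus, *given $E_i$, the eigenvalue $x_i$ has density proportional to $f_{M_{E_i}}(x)\prod_{j\ne i}|x-x_j|^{2\theta}$*. Given also $x_i$, the vector $\sigma_i$ has the conditional law used in (7).

By induction on $r$, (8) shows that the eigenvalues have a density $\rho(\mathbf x)\prod_{i<j}|x_i-x_j|^{2\theta}$. Here $\rho$ is proportional to $P_r(\mathrm{diag}\,\mathbf x)$. As a function of $x_i$, it is a mixture of the $f_M(x_i)$ with weights independent of $x_i$. Wherever $f_M'/f_M$ is uniformly bounded we may differentiate the mixture, and the force on $x_i$ is

$$\partial_i\ln\rho=\Big\langle \frac{f'_{M_{E_i}}}{f_{M_{E_i}}}(x_i)\ \Big|\ \mathbf x\Big\rangle.\tag{9}$$

Let $J$ be an interval, with $0$ in its interior, on which $\beta=\tilde W'(x)$ satisfies $|\beta|\le1/\epsilon$ and $1+\beta(x-\lambda_k)\ge\epsilon$ for all eigenvalues of $A$. These intervals exhaust the high temperature range.

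The matrix $M_{E_i}$ has codimension $2r-2$. By interlacing, its sum $\sum\xi_k$ at this $\beta$ is $O(r)$. The derivative of the sum in $\beta$ is $-\sum\xi_k^2\le-cN$, so its saddle point is $\tilde W'(x)+O(r/N)$. Then (6) and (9) give

$$|\partial_i\ln\rho+\theta N\tilde W'(x_i)|\le Cr .$$

The set $J^r$ has positive probability. Changing one coordinate at a time therefore shows that $\rho$ has a positive Lipschitz version there, and proves the following.

**Theorem 1.** *At fixed spectrum, for $1\le r\le cN$ and every $\hat A$ with spectrum in $J$,*

$$\Big|\ln\frac{P_r(\hat A)}{P_r(0)}+\theta N\,\mathrm{tr}\,\tilde W(\hat A)\Big|\le Cr\,\mathrm{tr}|\hat A|\le C'r^2 .$$

### 2.4 The spectrum of the cavity matrix

To reach total variation we need the force to much higher precision. For $x\in2J_0$ put $\beta(x)=\tilde W'_a(x)/(1-2a)$. Let $\mathcal G_E(x)$ be $(1+\beta(x)(x-M_E))^{-1}$ on $E^\flat$, extended by zero. We first compute its mean diagonal, by the usual leave-one-out method.

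Represent $E$ as the column space of a standard Gaussian matrix with rows $g_k^*$. Set

$$y_k=1+\beta(x-\lambda_k),\qquad v_k=(1,x-\lambda_k)^T,\qquad \zeta_k=v_k\otimes g_k,\qquad\Gamma=\sum_k\zeta_k\zeta_k^*/y_k .$$

The $N\times2r$ matrix $Z$ with rows $\zeta_k^*$ spans $E+AE$. With $y=\mathrm{diag}(y_k)$, this gives $\mathcal G_E=y^{-1}-y^{-1}Z\Gamma^{-1}Z^*y^{-1}$.

We need the bound $\langle\|\Gamma^{-1}\|^q\rangle\le CN^{-q}$ for $q\le8$. For a unit vector $b$, the entries of $Zb$ are independent Gaussians whose variances are bounded and average at least $1/2$. Hence $|Zb|\le2t\sqrt N$ has probability at most $(Ct)^{cN}$. For small $t$, the event $\|Z\|>\sqrt N/t$ has probability at most $e^{-cN/t^2}$. A net of mesh $t^2$ has at most $(3/t^2)^{4r}$ points. For $r/N$ small, the least singular value of $Z$ is therefore below $t\sqrt N$ with probability at most $t^{c'N}$. This proves the bound, also with one or two rows removed.

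Let $\Gamma_k$ be $\Gamma$ without its $k$th term, and define the $2\times2$ matrices

$$\chi_k=(1\otimes g_k)^*\Gamma_k^{-1}(1\otimes g_k),\qquad\chi=\langle\mathrm{tr}_r\Gamma^{-1}\rangle=O(a),$$

where $\mathrm{tr}_r$ is the partial trace. Apply the Sherman–Morrison formula to $\mathcal G_E$ and to $\mathrm{tr}_r(\Gamma\Gamma^{-1})$:

$$(\mathcal G_E)_{kk}=\frac1{y_k+v_k^T\chi_kv_k},\qquad r\,1_2=\sum_k\frac{v_kv_k^T\chi_k}{y_k+v_k^T\chi_kv_k}.\tag{10}$$

Removing a row changes $\mathrm{tr}_r\Gamma^{-1}$ by $O(r/N^2)$ in $L^2$. Thus $\langle\chi_k\rangle=\chi+O(r/N^2)$, and the Efron–Stein inequality bounds the variance of $\mathrm{tr}_r\Gamma_k^{-1}$ by $Cr^2/N^3$. The variance of $\chi_k$ given $\Gamma_k$ is at most $Cr\|\Gamma_k^{-1}\|^2$. Altogether $\langle\|\chi_k-\chi\|^2\rangle=O(r/N^2)$.

The denominators in (10) are at least $1/2$. Expanding to second order, we may replace $\chi_k$ by $\chi$ with mean error $O(r/N^2)$ in each term. Therefore

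$$\chi=a\,\mathcal M(\chi)^{-1}+O(r/N^2),\qquad\mathcal M(\chi)=\frac1N\sum_k\frac{v_kv_k^T}{y_k+v_k^T\chi v_k}.$$

Since $\mathcal M$ is close to the identity, the map $a\mathcal M^{-1}$ is a contraction on matrices of size $O(a)$. By (5), its fixed point is $\mathrm{diag}(a,s)/(1-2a)$, for which the denominators equal $p(\lambda_k)/(1-2a)$. We conclude that, uniformly in $x$,

$$\langle\mathcal G_E(x)_{kk}\rangle=\frac{1-2a}{p(\lambda_k)}+O(r/N^2).\tag{11}$$

In particular, by (5), the quantity $\Psi_E(x)=\mathrm{tr}\,(x-A)\mathcal G_E(x)$ has mean $O(\alpha)$.

We turn to fluctuations. From now on a random error $O(\cdot)$ is meant in $L^q$, for every fixed $q$ that we need. Let $\Sigma$ be a uniform orthonormal frame of $E$. Concentration of Haar measure [13] gives

$$\|h-\langle h\rangle\|_q\le C_qN^{-1/2}\|\nabla h\|_q\tag{12}$$

for Lipschitz $h(\Sigma)$. Set $Y_j=\Sigma^*A^j\Sigma-m_j$ and $\eta=\max_{j\le4}\|Y_j\|$. Concentration on the sphere and a net give

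$$\mathrm{Prob}(\eta>C\sqrt\alpha+t)\le Ce^{-cNt^2}.$$

Thus $\eta$ and all the $x_i$ are $O(\sqrt\alpha)$. We may work on $\eta\le c$, inserting a Lipschitz cutoff when we use (12). The quantities involved are polynomially bounded in $N$, so the resulting errors are exponentially small.

On this set, the differential of the projection $\Pi$ onto $E^\flat$ has rank at most $4r$ and Hilbert–Schmidt norm at most $C\|d\Sigma\|_{HS}$. For bounded $B$, (12) then shows that $\mathrm{tr}\,B\Pi(A\Pi)^k$ fluctuates by $O((k+1)K^k\sqrt\alpha)$.

Expand $\mathcal G_E$ in powers of $\beta$. The coefficient of $\mathrm{tr}M_E^k$ in $\Psi_E$ is $-\beta^{k-1}(1+\beta x)^{-k-1}$ for $k\ge1$. The resulting bounds are uniform in $x$, so we may evaluate them at $x=x_i$, where $\beta=O(\sqrt\alpha)$. With (11), they give

$$\Psi_E(x_i)=\langle\mathrm{tr}M_E\rangle-\mathrm{tr}M_E+O(\alpha),\tag{13}$$

$$\mathrm{tr}\,F\mathcal G_E(x_i)=(N-2r)\phi(x_i)+O(1).\tag{14}$$

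Here $F=A^3-m_3A^2-A$ and $\phi(x)=\int(\lambda^3-m_3\lambda^2-\lambda)\,d\mu/p$. Note that $\mathrm{tr}F=0$ and $\mathrm{tr}AF=N\delta$.

Finally, write $1-\Pi$ using the inverse Gram matrix of $(\Sigma,A\Sigma)$, and expand that inverse in a Neumann series. The quantities

$$\mathrm{tr}A-\mathrm{tr}M_E=\mathrm{tr}(1-\Pi)A,\qquad \mathrm{tr}A^2-\mathrm{tr}M_E^2=2\,\mathrm{tr}(1-\Pi)A^2-\mathrm{tr}((1-\Pi)A)^2$$

become series of traces of words in the $Y_j$. The coefficients do not depend on $r$, and have total weight at most $C^\ell$ at length $\ell$.

The lowest terms can be read from $r=1$. There the first quantity is $(X_3-X_1X_2)/(X_2-X_1^2)$, with $X_j=m_j+Y_j$. The second has constant term $2m_4-m_3^2$. Hence

$$\mathrm{tr}A-\mathrm{tr}M_E=rm_3+\mathrm{tr}\,\Sigma^*F\Sigma+(\text{words of length}\ge2),$$

$$\mathrm{tr}A^2-\mathrm{tr}M_E^2=r(2+m_3^2+2\delta)+(\text{words of length}\ge1).$$

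The remainder in the first line has gradient $O(\eta\sqrt r)$, so it fluctuates by $O(\alpha)$. Equation (13) becomes

$$\Psi_E(x_i)=\sum_j\sigma_j^*F\sigma_j+O(\alpha).\tag{15}$$

Passing from $E$ to $E_i$ deletes one row and column of each $Y_j$. This changes the trace of a word of length $\ell$ by at most $C\ell\eta^\ell$. Therefore

$$\mathrm{tr}M_{E_i}-\mathrm{tr}M_E=m_3+\sigma_i^*F\sigma_i+O(\alpha),\qquad \mathrm{tr}M_{E_i}^2-\mathrm{tr}M_E^2=2+m_3^2+2\delta+O(\sqrt\alpha).\tag{16}$$

### 2.5 The force on an eigenvalue

Write $x=x_i$, $\beta=\beta(x)=x+O(\alpha)$, $M=M_{E_i}$ and $n=N-2r+2$. We have

$$\frac{x-\lambda}{1+\beta(x-\lambda)}=x-\lambda-\beta\lambda^2+O(\alpha),$$

with the remainder bounded in $C^1[-K,K]$. The matrix $M_E$ is a compression of $M$ of codimension two. Interlacing, (15) and (16) thus give, for the sum $\sum\xi_k$ of $M$ at this $\beta$,

$$\sum_k\xi_k=\sum_{j\ne i}\sigma_j^*F\sigma_j-m_3-(m_3^2+2\delta)x+O(\alpha).\tag{17}$$

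By (12), the first term on the right is $O(\sqrt\alpha)$. So the saddle point $\beta_i$ of $M$ is $\beta+O(1/N)$. The low moments of $M$ are $m_k+O(\alpha)$, and between $\beta$ and $\beta_i$,

$$\overline{\xi^2}=1+2m_3x+O(\alpha),\qquad\overline{\xi^3}=-m_3+3(1-m_4)x+O(\alpha).$$

We obtain $n(\beta_i-\beta)$ by dividing (17) by $\overline{\xi^2}$. Since $n\beta=N\tilde W_a'(x)+2x+O(\alpha)$, this yields

$$n\beta_i=N\tilde W'_a(x)+\sum_{j\ne i}\sigma_j^*F\sigma_j-m_3+(2+m_3^2-2\delta)x+O(\alpha).$$

Equation (6) now reads $f_M'/f_M=-\theta n\beta_i-m_3+(2+m_3^2-3\delta)x+O(\alpha)$. Substitute $n\beta_i$, and use (4) with $\theta N(\alpha-a)=1-\theta$. All the terms in $m_3$ are absorbed by the change from $a$ to $\alpha$:

$$\frac{f_M'}{f_M}(x_i)=-\theta N\tilde W'_\alpha(x_i)-\delta x_i-\theta\sum_{j\ne i}\sigma_j^*F\sigma_j+O(\alpha).\tag{18}$$

It remains to condition the last sum on $\mathbf x$. Apply (7) to $\sigma_j$, given $E_j$ and $x_j$. Replacing $\beta_j$ by $\beta(x_j)$ costs $O(1/N)$. So does replacing $M_{E_j}$ by $M_E$, which changes the resolvent by bounded rank. Then (14) gives

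$$\langle\sigma_j^*F\sigma_j\mid\mathbf x\rangle=\phi(x_j)+O(1/N).$$

By analyticity, $\phi(x)=\delta x+O(x^2+a)$ and $\phi'(x)=\delta+O(|x|+a)$. By (12), the sum $\sum_j(\phi(x_j)-\delta x_j)$ fluctuates by $O(\alpha)$. Its mean is also $O(\alpha)$, because $\sum_j\sigma_j^*F\sigma_j$ and $\sum_jx_j$ both have mean zero. Combining this with (9) and (18), we have proved that, in $L^2$ on $(2J_0)^r$,

$$\partial_i\ln\rho=-\theta N\tilde W'_\alpha(x_i)-\delta\big[\theta\,\mathrm{tr}\hat A+(1-\theta)x_i\big]+O(\alpha).\tag{19}$$

## 3 Submatrices in annealed ensembles

### 3.1 From the force to the probability distribution

Let the spectrum now be random, with mean spectral measure $\mu$ as in Section 2.1. Put

$$\Delta_k=\mathrm{tr}A^k-Nm_k,\qquad\Delta=1+\sup_k\frac{|\Delta_k|}{(2K)^k},\qquad\gamma=\delta-\theta\,\mathrm{Var}(\mathrm{tr}A).$$

Our one additional assumption is $\langle\Delta^3\rangle\le\Lambda$. Section 3.4 checks it for the usual matrix models. On matrices with spectrum in $J_0$, define the probability laws

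$$Q\propto e^{-\theta N\,\mathrm{tr}\,\tilde W_\alpha(\hat A)},\qquad Q^{(2)}\propto Q\,e^{-\mathcal D},\qquad\mathcal D=\tfrac{\theta\gamma}2(\mathrm{tr}\hat A)^2+\tfrac{(1-\theta)\delta}2\,\mathrm{tr}\hat A^2.$$

We write $d$ for total variation distance. For invariant laws it equals the distance between the laws of the ordered eigenvalues.

We use standard facts [14] about a law $q=e^{-H}$ on a convex set with $\nabla^2H\ge cN$. It satisfies a Poincaré inequality and Gaussian concentration at scale $N^{-1/2}$. Moreover, for the relative entropy $\mathrm{KL}$ and the Wasserstein distance $W_2$,

$$2\,d(\nu,q)^2\le \mathrm{KL}(\nu|q)\le\frac CN\int\Big|\nabla\ln\frac{d\nu}{dq}\Big|^2d\nu,\qquad W_2(\nu,q)^2\le\frac CN\,\mathrm{KL}(\nu|q).\tag{20}$$

These facts apply to $Q$ and its small quadratic perturbations, because the Vandermonde factor is log-concave on ordered eigenvalues.

Condition on a spectrum with $\Delta\le c/\sqrt\alpha$, and call the resulting law of $\hat A$ $P^A$. Definition (3) is covariant under affine changes of $A$. We may therefore apply (19) after normalizing this spectrum. The potential is then built from its own spectral measure $\mu_A$, and the other terms change by $O(\Delta\alpha)$.

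The roots in (3) depend analytically on the moments, in the norm $\sup_k|\cdot|/(2K)^k$. At $\alpha=0$, the variation of $R^{-1}$ is minus the variation of $R$, divided by $R'$. Hence

$$N\big(\tilde W'_{\alpha,\mu_A}-\tilde W'_{\alpha,\mu}\big)(x)=-\Delta_1-(\Delta_2-2m_3\Delta_1)x+O\big(\Delta(x^2+\alpha)+\Delta^2/N\big).$$

Up to $O(\Delta^2\alpha)$, the force of $P^A$ is thus that of the law $Q^A\propto Qe^{H_A}$, where

$$H_A=\theta\Delta_1\mathrm{tr}\hat A+\tfrac\theta2(\Delta_2-2m_3\Delta_1)\mathrm{tr}\hat A^2-\tfrac\delta2\big[\theta(\mathrm{tr}\hat A)^2+(1-\theta)\mathrm{tr}\hat A^2\big].$$

Restricting $P^A$ to $J_0^r$ costs $Ce^{-cN}$. Applying (20) and summing over the $r$ coordinates gives

$$d(P^A,Q^A)\le C\Delta^2\alpha^{3/2}.\tag{21}$$

We need two moments of $Q$. Choose a spectrum with $\Delta\le\Lambda^{1/3}$. Its force differs from that of $Q$ by $O(1)$, so (20) gives $W_2^2\le C\alpha/N$. Comparing with the moments of $P^A$, we get

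$$|\langle\mathrm{tr}\hat A\rangle_Q|\le C\alpha,\qquad\langle\mathrm{tr}\hat A^2\rangle_Q\le Cr\alpha.\tag{22}$$

Under $Q$, concentration now shows that $\mathrm{tr}\hat A$ is sub-Gaussian at scale $\sqrt\alpha$. After centering, $(\mathrm{tr}\hat A)^2$ and $\mathrm{tr}\hat A^2$ are sub-exponential at scale $\alpha$.

The centered variable $\bar H=H_A-\langle H_A\rangle_Q$ is therefore sub-exponential at scale $\Delta\sqrt\alpha\le c$, and it equals $\theta\Delta_1\mathrm{tr}\hat A+O(\Delta\alpha)$. Taylor's formula gives, in $L^1(Q)$,

$$\frac{dQ^A}{dQ}=1+\bar H+\frac{\theta^2\Delta_1^2}2\Big[(\mathrm{tr}\hat A)^2-\langle(\mathrm{tr}\hat A)^2\rangle_Q\Big]+O(\Delta^3\alpha^{3/2}).$$

Now average over the spectrum. By the third moment assumption, spectra with $\Delta>c/\sqrt\alpha$ contribute $O(\alpha^{3/2})$, both to $P_r$ and to the displayed terms. Since $\langle\Delta_1\rangle=\langle\Delta_2\rangle=0$, the average is $1-\mathcal D+\langle\mathcal D\rangle_Q+O(\alpha^{3/2})$.

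The density $dQ^{(2)}/dQ$ has the same expansion, and $\mathcal D-\langle\mathcal D\rangle_Q=O(\alpha)$. With (21), this proves our main result.

**Theorem 2.** *Let $A$ be orthogonally or unitarily invariant, with $\|A\|\le K$, $m_1=0$, $m_2=1$ and $\langle\Delta^3\rangle\le\Lambda$. There are $c,C>0$, depending only on $K$ and $\Lambda$, such that for all $1\le r\le cN$,*

$$d(P_r,Q)\le C\,\frac rN,\qquad d(P_r,Q^{(2)})\le C\Big(\frac rN\Big)^{3/2}.$$

### 3.2 Can another potential do better?

Let $Q_V\propto e^{-\mathrm{tr}V(\hat A)}$, where $V$ is any measurable potential, possibly infinite and depending on $N$ and $r$. Its weight factorizes over eigenvalues, apart from the Vandermonde factor. We test this property by moving positive and negative eigenvalues separately.

Let $\psi$ be the odd function equal to $x$ on $[0,x_0/2]$ and to $x_0-x$ on $[x_0/2,x_0]$. Put $\psi_\pm=\psi\,\mathbf 1_{\pm x>0}$. For small $t$, let $T_\pm$ send each $x_i$ to $x_i+t\psi_\pm(x_i)$. These maps are bijections of $J_0^r$, and no eigenvalue is moved by both.

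For $h=dQ_V/dQ^{(2)}$, every single-trace factor therefore cancels from the ratio

$$\frac{h(\mathbf x)\,h(T_+T_-\mathbf x)}{h(T_+\mathbf x)\,h(T_-\mathbf x)}=\exp(\theta\gamma t^2S_+S_-),\qquad S_\pm=\sum_i\psi_\pm(x_i).\tag{23}$$

We check that the moves nearly preserve $Q^{(2)}$. Write its eigenvalue density as $e^{-H}$. For $T=T_+$, $T_-$ or $T_+T_-$, the relative entropy of the image measure is

$$k(t)=\Big\langle H(T\mathbf x)-H(\mathbf x)-\sum_i\ln T'(x_i)\Big\rangle\ge0.$$

The Vandermonde factor and the Jacobian contribute at most $Cr^2$ to $k''$, because $\psi_\pm$ are Lipschitz. The remaining terms contribute at most $CN\langle\mathrm{tr}\hat A^2\rangle\le Cr^2$, since (22) carries over to $Q^{(2)}$. Hence $k(t)\le k(t)+k(-t)\le Cr^2t^2$. With $t=c/r$, each move changes $Q^{(2)}$ by at most $1/20$ in total variation.

Next we bound $S_\pm$ from below. By invariance, off-diagonal entries of $A$ have variance $(1+O(1/N))/N$. By (12), $\mathrm{tr}\hat A^2$ fluctuates by $O(\alpha)$ at fixed spectrum. So, for $r$ larger than a constant $r_0$, with probability at least $3/4$,

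$$\mathrm{tr}\hat A^2\ge r\alpha/2,\qquad\|\hat A\|\le C\sqrt\alpha,\qquad|\mathrm{tr}\hat A|\le C\sqrt\alpha .$$

On this event $\sum|x_i|\ge cr\sqrt\alpha$. Increasing $r_0$ if necessary, we get $|S_+S_-|\ge cr^2\alpha$. By Theorem 2, the event has $Q^{(2)}$-probability at least $1/2$.

Let $\kappa>40\,d(Q_V,Q^{(2)})$. By Markov's inequality, $|h-1|>\kappa$ has probability at most $1/20$. The probability that this happens at one of the four points in (23) is at most $7/20$. So some $\mathbf x$ satisfies all our conditions at once.

If $\kappa\le1/2$, then (23) gives $8\kappa\ge c|\gamma|\alpha$. For larger $\kappa$ this is trivial. Using Theorem 2 once more, we obtain the following.

**Theorem 3.** *Under the assumptions of Theorem 2, for $r_0\le r\le cN$,*

$$\inf_V\,d(P_r,Q_V)\ \ge\ c\,|\gamma|\,\frac rN-C\Big(\frac rN\Big)^{3/2}.$$

In particular, suppose that $\gamma$ stays away from zero, that $r\ge r_0$, and that $r/N$ is below a small constant. Then *the distance from $\hat A$ to the nearest single-trace matrix model is of order exactly $r/N$*.

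### 3.3 Low temperatures and large deviations

We return to the tails of $P_r$, where eigenvalues of $A$ detach from the bulk. In this section $A$ has density proportional to $e^{-\theta N\mathrm{tr}V(A)}$, for a fixed polynomial with $V''\ge c>0$. We impose no normalization or cutoff, constants may depend on $V$, and $r=o(N)$.

The mean spectral moments converge to those of a measure $\mu$ supported on one interval $[\lambda_-,\lambda_+]$ [15]. Its Stieltjes transform is $S=V'/2-q(z)\sqrt{(z-\lambda_-)(z-\lambda_+)}$, with $q>0$ on the support. It is a root in $\beta$ of

$$\mathcal F(z,\beta)=\beta^2-\beta V'(z)+\int\frac{V'(z)-V'(\lambda)}{z-\lambda}\,d\mu=(\beta-S)(\beta-V'+S).$$

For real $\beta$, $\mathcal F$ is positive inside the support. To the right of the support, $S$ decreases from $S(\lambda_+)$ to zero, while $V'-S$ increases from the same value to infinity. The left side is analogous. Thus each $\beta\ne0$ has exactly one real root $z(\beta)$. This root is simple, at the edges too, because $q(\lambda_\pm)>0$.

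It follows that $R(\beta)=z(\beta)-1/\beta$ continues the R-transform analytically to the whole real line, as proposed in [1, 5]. It tends to $\pm\infty$ with $\beta$. Let $\tilde W$ be the Legendre transform of $\Phi(\beta)=\int_0^\beta R$.

Tilt the ensemble by $e^{\theta N\mathrm{tr}TA}$, where $T=\mathrm{diag}(\beta_1,\dots,\beta_r,0,\dots,0)$ and $|\beta_i|\le L$. The tilted law is uniformly log-concave, and its mean is diagonal. Integration by parts gives $\langle V'(A)\rangle=T$.

Hargé's inequality [16] bounds averages of convex functions of $A-\langle A\rangle$ by their Gaussian values. So $\|A-\langle A\rangle\|$ has bounded moments. Expanding $\langle V'(A)\rangle=T$ around $\langle A\rangle$ gives $\|V'(\langle A\rangle)\|\le C(1+\|\langle A\rangle\|)^{\deg V-2}$, so $\langle A\rangle$ is bounded as well.

For a polynomial $\varphi$, the Poincaré inequality now bounds the variance of each entry of $\varphi(A)$ by $C/N$. It also bounds the derivative of $\langle N^{-1}\mathrm{tr}\varphi(A)\rangle$ along the ray from $0$ to $T$ by $C\sqrt{r/N}$. This average is therefore $\int\varphi\,d\mu+o(1)$.

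An infinitesimal rotation in the plane $(i,j)$, with $i\le r<j$, gives the exact identity

$$\langle\varphi(A)_{ii}-\varphi(A)_{jj}\rangle=N\beta_i\langle\varphi(A)_{ij}A_{ji}\rangle .$$

In the complex case we also use $\langle\varphi(A)_{ij}A_{ij}\rangle=0$. Sum over $j>r$ and put $x=\langle A_{ii}\rangle$. The variance bound gives $\sum_{j\le r}\langle\varphi(A)_{ij}A_{ji}\rangle=x\langle\varphi(A)_{ii}\rangle+O(r/N)$. Hence

$$\big\langle[\varphi(A)(1+\beta_i(x-A))]_{ii}\big\rangle=\int\varphi\,d\mu+o(1).$$

The choice $\varphi=\lambda$ gives $x=m_1+O(|\beta_i|)+o(1)$, which handles small $\beta_i$. For $\beta_i$ away from zero, take $z=x+1/\beta_i$ and $\varphi=(V'(z)-V'(\lambda))/(z-\lambda)$. Using $\langle V'(A)_{ii}\rangle=\beta_i$, we get $\mathcal F(z,\beta_i)=o(1)$. By compactness and uniqueness of the root,

$$\langle A_{ii}\rangle=R(\beta_i)+o(1),\tag{24}$$

uniformly in $i$ and $T$. In particular $R$ is nondecreasing, as a limit of increasing functions when $r=1$.

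It remains to pass to the density. By Prékopa's theorem, $f=-\ln P_r/(\theta N)$ is convex. A log-concave density in dimension $D$ is at least $e^{-D}$ times its maximum at its mean [17]. Regard $T$ as an $r\times r$ matrix, and let $X_T$ be the tilted mean of $\hat A$. For every $Y$ we obtain

$$f(Y)\ge f(X_T)+\mathrm{tr}\,T(Y-X_T)-r^2/(\theta N).$$

Apply this in both directions between consecutive points $X_{kT/m}$, for $k=0,\dots,m$. Summing and using (24), at fixed $m$, gives

$$f(X_T)-f(X_0)=\sum_i[\beta_iR(\beta_i)-\Phi(\beta_i)]+O(r/m)+o(r).$$

The sum equals $\mathrm{tr}\,\tilde W(X_T)+o(r)$, and $m$ is arbitrary. Finally, (24) and the Poincaré–Miranda theorem show that the $X_T$ cover any prescribed cube of diagonal matrices once $L$ is large. Invariance then gives the following.

**Theorem 4.** *For a uniformly convex polynomial potential and any $r=o(N)$, uniformly for $\|\hat A\|$ bounded,*

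$$\ln\frac{P_r(\hat A)}{P_r(0)}=-\theta N\big[\mathrm{tr}\,\tilde W(\hat A)-r\tilde W(0)+o(r)\big].$$

### 3.4 Applications

**Ensembles covered by Theorem 2.** The assumption on $\Delta$ holds in the following cases, after the affine normalization of Section 2.1.

- For any fixed spectrum, $\Delta=1$ and $\gamma=\delta$. This vanishes only when $A$ has two distinct eigenvalues, in which case the corner is exactly a Jacobi ensemble.
- For a uniformly convex potential, condition on the convex set $\|A\|\le K$. For large $K$ this costs $e^{-cN}$. Gaussian concentration then gives $\Delta_k=O(kK^k)$.
- For complex matrices, any potential on $[-K,K]$ is allowed. The Christoffel–Darboux formula gives $\mathrm{Var}\,\mathrm{tr}\varphi(A)\le K^2\|\varphi'\|_\infty^2$. Theorem 3.1 of [18] gives sub-exponential tails at scale $(\mathrm{Var}\,\mathrm{tr}\varphi(A))^{1/2}+\|\varphi\|_\infty$. Again $\Delta_k=O(kK^k)$.

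**The Gaussian and quartic models.** For the normalized GOE, $\delta=1$ and $\gamma=0$ up to $O(1/N)$. The term $\mathcal D$ changes $N$ into $N+1$, in agreement with the exact weight $e^{-(N+1)\mathrm{tr}\hat A^2/4}$.

For the model $V=x^2/2+gx^4/4$ discussed in [1], let $b>0$ solve $3gb^2+b=1$. Before normalization, the limiting moments are $m_2=b(4-b)/3$ and $m_4=b^2(3-b)$ [19], and $\theta\,\mathrm{Var}(\mathrm{tr}A)\to b$ [15]. Hence

$$\gamma\to\frac{m_4}{m_2^2}-1-\frac b{m_2}=-\Big(\frac{1-b}{4-b}\Big)^2 .$$

This is nonzero for every $g>0$, so the rate $r/N$ is sharp for the quartic model.

**The range of the original potential.** Let $Q_0\propto e^{-\theta N\mathrm{tr}\tilde W}$ on spectra in $J_0$. By (4), its force differs from that of $Q$ by $O(r(|m_3|+|x_i|+\alpha))$. Theorem 2, (20) and (22) give

$$d(P_r,Q_0)\le C\big(|m_3|\sqrt{r^3/N}+r^2/N\big).$$

The first threshold is real. Take a fixed spectrum with $m_3$ bounded away from zero. By (4) and (19), the force of $\hat A+\alpha m_3$ agrees with that of $Q_0$ up to $O(r\sqrt\alpha)$. The transport inequality in (20) then gives

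$$\langle\mathrm{tr}\hat A\rangle_{Q_0}=r\alpha\big(m_3+O(\sqrt\alpha)\big).$$

The true mean is zero, and both standard deviations are $O(\sqrt\alpha)$. Thus $d(P_r,Q_0)\to1$ for $N^{1/3}\ll r\ll N$. Throughout that range, $d(P_r,Q)\to0$.

## 4 Conclusions

A corner of size $o(N)$ of the invariant ensembles considered here cannot be distinguished from a matrix model of its own. Its potential is that of Foini and Kurchan, deformed by the ratio $r/N$. The first obstruction to this description is a double trace, whose coefficient compares $m_4-m_3^2-1$ with the variance of $\mathrm{tr}A$. In the tails, the undeformed formula holds at all temperatures for $r=o(N)$ when the potential is a uniformly convex polynomial.

We have not treated corners occupying more than a small fixed fraction of the matrix, nor the low temperature tails for non-convex potentials. The cavity relation (8) is exact and does not use convexity, so it may be a starting point for both questions.
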